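\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\id}{id}
\def\eoe{\unskip\ \hglue0mm\hfill$\between$\smallskip\goodbreak}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
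\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Hamiltonian conjugacy classes of maximal tori]{Hamiltonian conjugacy classes of maximal tori in $4$-dimensional symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed symplectic $4$-manifolds whose Hamiltonian group contains finitely many conjugacy classes of maximal tori with respect to its own action, rather than that of the full symplectomorphism group. Finiteness always holds for simply connected manifolds. In general, it fails exactly when the manifold is not simply connected, carries a Hamiltonian circle action, and has exceptional spheres of at least three different areas. We also show that two Hamiltonian torus actions are conjugate by a Hamiltonian diffeomorphism if and only if they are conjugate by a symplectomorphism acting trivially on $\pi_1$ and $\pi_2$. A key fact is that a Hamiltonian circle action forces the symplectic class to be positive on all classes of symplectic $(-1)$-tori.
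\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(M,\om)$ be a closed connected symplectic manifold. Denote by $\Symp(M,\om)$ its group of symplectomorphisms and by $\Ham(M,\om)$ the normal subgroup of Hamiltonian diffeomorphisms. A \emph{torus} in $\Ham(M,\om)$ is the image of an effective Hamiltonian action of some $(S^1)^r$, and it is \emph{maximal} if it lies in no larger torus.

In a compact connected Lie group, any two maximal tori are conjugate by an element of the group. Pinsonnault~\cite[Theorem~1.1]{Pi} found a substitute for this fact in dimension four: the maximal tori of $\Ham(M,\om)$ fall into finitely many classes under conjugation by $\Symp(M,\om)$. For $2$-tori see also~\cite{KKP1}. These classes were later enumerated in~\cite{KKP2,HK1}, and Holm and Kessler~\cite{HK2} gave a proof of finiteness without holomorphic curves.

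However, $\Symp(M,\om)$ may have infinitely many components, and the true analogue of the Lie theoretic statement concerns conjugation inside $\Ham(M,\om)$. This problem was raised in~\cite{Pi}. It is shown there that a toric $4$-manifold has finitely many Hamiltonian conjugacy classes of $2$-tori if and only if $\pi_0\Symp(M,\om)$ is finite, and that finiteness holds for rational manifolds with $b_2\le 3$. Li, Li and Wu~\cite{LLW2} have since studied the symplectic mapping class groups of rational manifolds with $c_1\cdot[\om]>0$. Their results imply that these groups are finite for toric manifolds, which settles the case of $2$-tori.

Maximal circles are harder. They exist on manifolds with infinite symplectic mapping class groups, on rational manifolds with $c_1\cdot[\om]<0$ (Example~\ref{ex:negative}), and on blow-ups of ruled surfaces of every genus. Our first result answers the finiteness question for all $4$-manifolds.

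\begin{thm}\label{thm:main}
Let $(M,\om)$ be a closed connected symplectic $4$-manifold. The group $\Ham(M,\om)$ contains finitely many conjugacy classes of maximal tori with respect to its own action, unless the following three conditions all hold:
\begin{enumerate}
\item $M$ is not simply connected;
\item $(M,\om)$ admits a nontrivial Hamiltonian circle action;
\item $(M,\om)$ contains exceptional spheres of at least three different areas.
\end{enumerate}
When they all hold, there are infinitely many such classes.
\end{thm}

In particular, for every simply connected $4$-manifold, the finiteness theorem of~\cite{Pi} remains true with $\Ham$ in place of $\Symp$. On the other hand, let $\Sigma$ be a surface of positive genus. Two small blow-ups of $\Sigma\times S^2$ give finitely many classes if their sizes are equal, and infinitely many if they are not.

Behind Theorem~\ref{thm:main} lies a homotopical criterion for Hamiltonian conjugacy. Let $\Symp_\pi(M,\om)$ be the group of symplectomorphisms that \emph{act trivially on $\pi_1$ and $\pi_2$}. By this we mean that some lift to the universal cover $\wt M$ commutes with the deck transformations and induces the identity of $H_2(\wt M;\Z)=\pi_2(M)$. This group contains all symplectomorphisms homotopic to the identity. Let $\Symp_h(M,\om)$ be the group of symplectomorphisms acting trivially on $H_2(M;\Z)$. The two groups agree when $M$ is simply connected.

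\begin{thm}\label{thm:class}
Let $T$ be a nontrivial torus in the Hamiltonian group of a closed connected symplectic $4$-manifold. Every element of $\Symp_\pi(M,\om)$ is the product of a Hamiltonian diffeomorphism and of a symplectomorphism commuting with $T$. Consequently, two Hamiltonian torus actions are conjugate in $\Ham(M,\om)$ if and only if they are conjugate by an element of $\Symp_\pi(M,\om)$.
\end{thm}

This tells us how each symplectic conjugacy class breaks up. Recall that a circle action is \emph{semifree} if it is free away from its fixed points.

\begin{thm}\label{thm:split}
Let $T$ be as in Theorem~\ref{thm:class}, and let $N_T$ be its normalizer in $\Symp(M,\om)$.
\begin{enumerate}
\item Suppose that $M$ is simply connected or that $T$ is a semifree circle. Then the number of Hamiltonian conjugacy classes in the symplectic conjugacy class of $T$ is the index of the image of $N_T$ in the finite group $\Symp(M,\om)/\Symp_h(M,\om)$.
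\item In all other cases, this number is infinite.
\end{enumerate}
\end{thm}

To prove Theorem~\ref{thm:class}, we blow down the exceptional spheres of minimal area, which is possible equivariantly by~\cite[Lemma~1.2]{Pi}, until we reach a manifold whose symplectomorphisms can be described directly. To climb back up, we must inflate $2$-parameter families of symplectic forms. The only obstructions are spheres of self-intersection $-2$ and tori of self-intersection $-1$. The spheres are handled by a reflection argument. For the tori, the circle action is essential:

\begin{prop}\label{prop:tori}
Suppose that the closed symplectic $4$-manifold $(M,\om)$ admits a nontrivial Hamiltonian circle action. Let $B$ be the class of an embedded torus of self-intersection $-1$ which is symplectic for some form deformation equivalent to $\om$. Then $\om(B)>0$.
\end{prop}

Several ideas used below come from earlier work. The comparison of symplectomorphism groups by inflation, and the passage to fibred diffeomorphisms as the base becomes large, are due to McDuff~\cite{MD3}. Buse and Li~\cite{BL} applied them to blow-ups of half the size of the fibre. Shrinking the smallest exceptional spheres, while keeping track only of degenerations of codimension two, is the strategy of~\cite{LLW2} for $c_1\cdot[\om]>0$; see also~\cite{ALLP}. Shevchishin and Smirnov~\cite{SS} discovered that classes of $(-1)$-tori with nonpositive area can produce new symplectic mapping classes. Proposition~\ref{prop:tori} says that a circle action excludes this phenomenon.

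%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Negative curves in symplectic $4$-manifolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Proposition~\ref{prop:tori} and the inflation statement in which it is used. We rely on the standard theory of $J$-holomorphic curves, as in~\cite{MS1,We}. We identify $H^2$ with $H_2$ by Poincar\'e duality, and write $a=[\om]$ and $K=-c_1$.

\subsection{Exceptional classes}

By Delzant~\cite{De} and Karshon~\cite[Theorem~7.1]{Ka}, a closed $4$-manifold with an effective Hamiltonian action of a nontrivial torus $T$ has an invariant complex structure for which $\om$ is K\"ahler. We call the result a \emph{K\"ahler $T$-surface}. It is either rational, or a blow-up of a ruled surface over a curve of genus $g\ge1$, in which case we call it \emph{irrational}. In both cases $b_2^+=1$. The classes $x$ with $x^2\ge0$ and $a\cdot x>0$ form the \emph{forward cone}, and any two of them satisfy $x\cdot y\ge\sqrt{x^2y^2}$. Their product vanishes only if they are proportional and of square zero.

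Let $\E$ be the set of classes of embedded symplectic spheres of square $-1$. Let $\eps$ be their least area, and call $E\in\E$ \emph{minimal} if $\om(E)=\eps$. We collect the known facts that we need.

\begin{lemma}\label{lem:facts}
Let $(M,\om)$ be rational or a blow-up of a ruled surface.
\begin{enumerate}
\item \cite{MD1}, \cite[Lemma~3.5]{LL2} The set $\E$ consists of the classes of smoothly embedded spheres with $E^2=-1$ and $c_1(E)=1$. Distinct elements of $\E$ intersect nonnegatively. For every tame $J$, each of them is represented by a union of rational $J$-curves.
\item \cite[\S2.1]{Pi} A compact set of classes of positive square meets only finitely many hyperplanes $B^\perp$ with $B$ integral and $B^2\in\{-1,-2\}$. The group of isometries of $H_2(M;\Z)$ fixing $a$ is finite.
\item \cite[Lemma~1.2]{Pi} Unless $M$ is the one-point blow-up of $\CP^2$, every minimal class is represented by an embedded $J$-holomorphic sphere, for every tame $J$.
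\item \cite{HK1} If $M$ is a $k$-fold blow-up of an irrational ruled surface with fibre class $F$, then $\E=\{E_i,\,F-E_i : 1\le i\le k\}$.
\item \cite{KK} If $M$ is rational and $b_2=k+1\ge4$, there is a blow-up basis $H,E_1,\dots,E_k$ in which $a=\lambda H-\sum\delta_iE_i$ is \emph{reduced}, that is, $\delta_1\ge\dots\ge\delta_k>0$ and $\delta_1+\delta_2+\delta_3\le\lambda$. For $j\ge3$, the class $E_j$ has least area among the exceptional classes orthogonal to $E_{j+1},\dots,E_k$. Either the minimal classes are pairwise orthogonal, or two of them have intersection number $1$.
\end{enumerate}
\end{lemma}

The last assertion is read off from the list of minimal classes given in~\cite{KK}. By (4), it also holds in the irrational case.

If $B$ is the class of a smoothly embedded sphere of square $-2$, the Dehn twist along this sphere induces the reflection $R_B(x)=x+(x\cdot B)B$. By (1), this reflection preserves $\E$ whenever $c_1(B)=0$.

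\subsection{Minimal blow-downs}

The $(-1)$-curves of a K\"ahler $T$-surface are rigid, hence invariant. It is convenient to contract them without leaving the K\"ahler category.

\begin{lemma}\label{lem:down}
Let $b:X\to X'$ be the contraction of disjoint $(-1)$-curves $C_j$ in a K\"ahler $T$-surface to points $p_j$, and let $N$ be a neighbourhood of $\bigcup C_j$. There is an invariant K\"ahler form $\om'$ on $X'$ which equals $\om$ outside $b(N)$, and which is standard in holomorphic coordinates near each $p_j$. It satisfies $b^*[\om']=a+\sum\om(C_j)C_j$, and the action on $(X',\om')$ is Hamiltonian.
\end{lemma}

\begin{proof}
Choose coordinates $z$ at $p_j$ in which $T$ acts unitarily. On a small ball, $b_*\om$ has an invariant potential $u$ which is smooth and strictly plurisubharmonic away from $p_j$. Since $\om(C_j)>0$, this potential has a logarithmic pole at $p_j$. Replace it by the regularized maximum of $u$ and $|z|^2-c$, with $c$ large. The class of $b^*\om'-\om$ is a combination of the $C_j$, and the coefficients are found by integrating over the $C_j$. The action is Hamiltonian because it is so outside a union of balls.
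\end{proof}

Call a K\"ahler $T$-surface \emph{terminal} if it is of one of the following types:
\begin{itemize}
\item[(a)] rational with $b_2\le4$;
\item[(b)] irrational and minimal;
\item[(c)] not of type (a), and with two minimal classes $E,E'$ such that $E\cdot E'=1$.
\end{itemize}
If $X$ is not terminal, Lemma~\ref{lem:facts} shows that its minimal classes are represented by disjoint $(-1)$-curves. Contract all of them and repeat. This gives a tower of equivariant maps
\begin{equation}\label{eq:tower}
X=X_l\to X_{l-1}\to\dots\to X_0
\end{equation}
with $X_0$ terminal, together with a K\"ahler class $a_i$ on each $X_i$.

\begin{lemma}\label{lem:terminal}
A terminal surface of type \textup{(b)} or \textup{(c)} has a holomorphic ruling $\pi:X\to\Sigma$, each of whose singular fibres is a union of two minimal exceptional curves. The torus $T$ is a circle and acts trivially on $\Sigma$. In type \textup{(c)}, the fibre class $F$ equals $E+E'$ for \emph{every} pair of minimal classes with $E\cdot E'=1$.
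\end{lemma}

\begin{proof}
In type (c), the curves in the classes $E$ and $E'$ form a fibre of a ruling, and $\om(F)=2\eps$. In any singular fibre, only the $(-1)$-curves have positive Chern number. As $c_1(F)=2$, they have total multiplicity at least $2$. Comparing areas, the fibre consists of exactly two minimal curves. So there are $b_2-2$ singular fibres.

The connected group $T$ preserves the ruling and fixes its critical values. It therefore acts trivially on $\Sigma$: in the rational case it fixes at least three points, and in the irrational case it fixes at least one. Thus $T$ acts effectively on a general fibre, so it is a circle. The general fibres are the closures of general $\C^*$-orbits, which shows that $F$ does not depend on the pair $E,E'$.
\end{proof}

\subsection{Tori of self-intersection $-1$}

The heart of Proposition~\ref{prop:tori} is the case of ten blow-ups.

\begin{lemma}\label{lem:ten}
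A rational K\"ahler $S^1$-surface $Y$ with $b_2=11$ satisfies $c_1\cdot a>0$.
\end{lemma}

\begin{proof}
Suppose that $c_1\cdot a\le0$. Contract a minimal exceptional curve $E$ to a point $p$ of a surface $Y'$, and put $L=-K_{Y'}$. Then $L^2=0$, and $h^0(L)\ge1$ by Riemann--Roch. No member of $|L|$ passes through $p$, since otherwise $c_1(Y)=L-E$ would be effective and would have positive area. Hence $H^0(L)$ is spanned by a single section $\sigma$. This section is an eigenvector of the circle, of some weight $u$. Its divisor $D$ avoids $p$, so we may view it in $Y$, where it has area $c_1\cdot a+\eps\le\eps$.

We claim that $L$ has degree zero on each component of $D$. On $Y$, the extremal rays with $c_1>0$ are spanned by $(-1)$-curves. Mori's cone theorem then gives $\om(C)\ge\eps\,c_1(C)$ for every curve $C$; compare~\cite[\S2.4]{Pi}. A component of $D$ with $c_1\ge1$ would therefore be all of $D$, whereas $c_1(D)=L^2=0$. So all components have $c_1\le0$, and hence $c_1=0$.

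Multiplication by $\sigma$ gives an exact sequence $0\to K_{Y'}\to\Oo_{Y'}\to\Oo_D\to0$. It shows that $D$ is connected and that $H^1(\Oo_D)\cong\C$ has weight $\pm u$. We have $u\neq0$. Indeed, the weight of $L=\Lambda^2TY'$ is the same at all fixed points in $D$, because $D$ is connected and $L$ has degree zero on its components. The weights at the minimum and at the maximum of the moment map are nonzero and of opposite signs. So $\sigma$ is nonzero at some extremum, and $u$ is the weight there.

Now consider the exponential sequence
\[
H^1(D;\Z)\to H^1(\Oo_D)\to\Pic(D)\to H^2(D;\Z).
\]
The circle acts trivially on $H^1(D;\Z)$, so the first map is zero. The line bundle $L|_D$ has degree zero on every component, so it defines an invariant element of $H^1(\Oo_D)$. Hence it is trivial. Since $H^1(\Oo_{Y'})=0$, the sequence $0\to\Oo_{Y'}\to L\to L|_D\to0$ gives $h^0(L)=2$, a contradiction.
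\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tori}]
We have $B^2=-1$ and $c_1(B)=-1$. Choose an almost complex structure, tamed by the deformed symplectic form, for which the torus is holomorphic. Every exceptional class is represented by rational curves, so
\begin{equation}\label{eq:pos}
B\cdot E\ge0\quad\text{for all }E\in\E .
\end{equation}
In the irrational case, $B\cdot F\ge0$ for the same reason.

\smallskip
\emph{The rational case.} Small equivariant blow-ups do not affect the statement, so we may assume that $k=b_2-1\ge10$. Take a reduced basis and write $B=dH-\sum m_iE_i$. By~\eqref{eq:pos}, all $m_i$ are nonnegative. So is $d$, because $H$ is a sum of exceptional classes.

The classes $H-E_1-E_2-E_3$ and $E_i-E_{i+1}$ are represented by smooth $(-2)$-spheres and have nonnegative area. If $B$ pairs negatively with one of them, we apply the corresponding reflection. This preserves $B^2$, $c_1(B)$ and~\eqref{eq:pos}, and it does not increase the area of $B$. Each step either lowers $d$ or helps to sort the $m_i$, so the process stops. We may thus assume that $m_1\ge\dots\ge m_k\ge0$ and $d\ge m_1+m_2+m_3$, with
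\[
\textstyle\sum m_i=3d+1,\qquad \sum m_i^2=d^2+1 .
\]
In particular $m:=m_3\ge1$. Write $m_1=m+x$, $m_2=m+y$ and $d=3m+x+y+z$, with $x,y,z\ge0$. Computing $\sum m_i(m_i-m)$ in two ways gives
\[
d(d-3m)-x(m+x)-y(m+y)+\sum_{i\ge3}m_i(m-m_i)=m-1 .
\]
The first three terms add up to at least $2m(x+y+z)$. Hence $x=y=z=0$ and $\sum m_i(m-m_i)=m-1$, while $\sum m_i=9m+1$. If $m\ge2$, each $m_i$ strictly between $0$ and $m$ contributes at least $m-1$ to the former sum. So there is exactly one such $m_i$, and it equals $1$ by the latter sum. For every $m\geq 1$, we conclude that
\[
B=m(3H-E_1-\dots-E_9)-E_{10}.
\]
By Lemmas~\ref{lem:facts} and~\ref{lem:down}, we can contract $E_k,\dots,E_{11}$ equivariantly, in this order. Lemma~\ref{lem:ten} then gives $3\lambda-\delta_1-\dots-\delta_9>\delta_{10}>0$. Thus $\om(B)>0$.

\smallskip
\emph{The irrational case.} Put $d=B\cdot F\geq0$ and $m_i=B\cdot E_i$. By~\eqref{eq:pos}, $0\le m_i\le d$. If $d=0$, then $B$ is a multiple of $F$, which is impossible. So the torus maps to the base with positive degree, and $g=1$.

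Normalize $\om(F)=1$, and choose the $E_i$ so that their areas satisfy $\frac12\ge\delta_1\ge\dots\ge\delta_k$. We can contract $E_k,\dots,E_1$ equivariantly, in this order. Let $Y_0$ be the resulting ruled surface and, if $k\geq1$, let $Y_1$ be the preceding one. Let $S\in H_2(Y_0;\Q)$ satisfy $S\cdot F=1$ and $S^2=0$. Its area $\mu$ is positive, and $K=-2S+\sum E_i$. Write $B=dS+cF-\sum m_iE_i$. The equation $K\cdot B=1$ reads $\sum m_i=2c+1$, whence
\[
\om(B)=d\mu-\tfrac12+\sum m_i\left(\tfrac12-\delta_i\right).
\]
The fixed set of $Y_0$ consists of two sections of opposite self-intersections. If the intersection form of $Y_0$ is odd, one of them lies in a class $S-jF$ with $j\ge\frac12$. Then $\mu>\frac12$ and we are done. If the form is even, then $c\in\Z$, so some $m_i$ is nonzero and $\om(B)\ge\mu-\delta_1$. The self-intersections of the two fixed sections of $Y_1$ add up to $-1$. The negative one lies in a class $S-jF$ with $j\ge1$, or $S-jF-E_1$ with $j\ge0$. In either case $\mu>\delta_1$.
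\end{proof}

\subsection{Inflation in two-parameter families}

Let $\Ss_a$ be the space of symplectic forms in the class $a$. McDuff~\cite{MD2} proved that, on the manifolds considered here, a path of symplectic forms with endpoints in $\Ss_a$ can be deformed into $\Ss_a$. We need a version for discs.

\begin{prop}\label{prop:disc}
Let $(M,\om)$ be rational or a blow-up of a ruled surface. Let $(\om_z)_{z\in D^2}$ be a smooth family of symplectic forms, deformation equivalent to $\om$, with $\om_z\in\Ss_a$ for $z\in\partial D^2$. Assume that $a\cdot B>0$ whenever $B$ is the class of an embedded $\om_z$-symplectic sphere of square $-2$ or torus of square $-1$, for some $z$. Then the loop $(\om_z)_{z\in\partial D^2}$ is contractible in $\Ss_a$.
\end{prop}

\begin{proof}
Put $\iota(x)=\frac12(x^2+c_1(x))$, so that $\iota(x+y)=\iota(x)+\iota(y)+x\cdot y$. By Lemma~\ref{lem:facts}(2), the class $a$ has a neighbourhood $V$, made of classes of positive square, which pairs positively with every integral $B$ such that $B^2\in\{-1,-2\}$ and $a\cdot B>0$. Choose finitely many integral classes $A_\nu\in\R_{>0}V$ spanning a cone that contains $a$ in its interior.

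After passing to large multiples, we may assume that each $A=A_\nu$ is divisible by $3$, satisfies $\iota(A)\ge1$, and has nonzero Gromov invariant. The last property follows from Taubes' theorem and the wall-crossing formula; see~\cite{LL1} and~\cite[Lemma~2.2]{MD2}. By Gromov compactness, for every $J$ tamed by some $\om_z$, any $\iota(A)$ points lie on an effective $J$-holomorphic cycle in class $A$.

\smallskip
\emph{Step 1: genericity.} For each $A$, fix two disjoint sets $P,P'$ of $\iota(A)$ points. Choose a generic family of $\om_z$-compatible structures $J_z$. For an irreducible $J_z$-curve $C$ of geometric genus $\gamma$, put $d(C)=c_1(C)+\gamma-1$. By the adjunction formula, $d(C)\le\iota(C)\le C^2+1$, and $d(C)=\iota(C)$ exactly when $C$ is embedded. The moduli spaces of simple curves over the disc are cut out transversally. Hence, if distinct irreducible $J_z$-curves $C_j$ pass through disjoint subsets of $P\cup P'$ of cardinalities $n_j\geq0$, then
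\begin{equation}\label{eq:generic}
\textstyle\sum_j\big(d(C_j)-n_j\big)\ge-1 .
\end{equation}
In particular, every irreducible $J_z$-curve has $\iota(C)\ge d(C)\geq-1$ and $C^2\ge-2$. By adjunction, those of negative square are embedded $(-1)$-spheres, $(-2)$-spheres or $(-1)$-tori. They pair positively with $a$, hence with $A$. The other curves lie in the forward cone. Thus $A\cdot C\ge1$ for all $J_z$-curves $C$.

Fix $z$. Call $P$ \emph{bad} if some irreducible $J_z$-curve $C$ passes through $n\ge1$ points of $P$ with $n>d(C)$, and similarly for $P'$. The two sets cannot both be bad. If the two curves were distinct, they would violate~\eqref{eq:generic}. If they were the same curve $C$, then $n+n'\ge d(C)+2$, which violates it too. So we may assume that $P$ is not bad.

\smallskip
\emph{Step 2: $A$ has an embedded $J_z$-holomorphic representative.} Let $D$ be a cycle in class $A$ through $P$. Let $Q_0=C_1+\dots+C_r$ be the sum, with multiplicity one, of those components of $D$ that meet $P$. Each has $d(C_j)\ge1$, hence $C_j^2\ge0$. Moreover,
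\begin{equation}\label{eq:count}
\textstyle\iota(A)\le\sum d(C_j)\le\sum\iota(C_j)\le\iota(Q_0).
\end{equation}

Suppose that $Q\neq D$ is a subcycle of $D$ in the forward cone, and put $Q^c=D-Q$. We claim that $Q\cdot Q^c>0$. Otherwise $(Q^c)^2\ge A\cdot Q^c>0$, so $Q^c$ lies in the interior of the forward cone, and $Q\cdot Q^c>0$ after all. Therefore $Q\cdot C\ge1$ for some component $C$ of $Q^c$. Since $C^2\ge-2$ and $\iota(C)\ge-1$, the cycle $Q+C$ is again in the forward cone, and $\iota(Q+C)\ge\iota(Q)$.

If $Q_0\ne D$, we can thus pass from $Q_0$ to $D$ by adding one component at a time, without ever decreasing $\iota$. By~\eqref{eq:count}, $\iota$ stays constant. At the last step we get $A=Q+C$ with $Q\cdot C=1$. Then $A\cdot Q=Q^2+1$ and $A\cdot C=C^2+1$ are positive multiples of $3$. So $Q^2\ge2$ and $C^2\ge2$, which forces $Q\cdot C\ge2$, a contradiction.

Hence $D=Q_0$, and all the inequalities in~\eqref{eq:count} are equalities. The $C_j$ are therefore embedded and disjoint. As they lie in the forward cone and $A^2>0$, there is only one of them.

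\smallskip
\emph{Step 3: inflation.} By the inflation lemma (\cite[Lemma~3.1]{MD3}, with a complete proof in~\cite{CPP}), $J_z$ is tamed by symplectic forms in all the classes $[\om_z]+tA_\nu$ with $t\ge0$. The classes of the closed forms taming $J_z$ make up an open convex cone. Its closure contains every $A_\nu$, so the cone itself contains $a$. Taming is an open and convex condition. A partition of unity on $D^2$ thus yields a smooth family $\om'_z\in\Ss_a$ taming $J_z$. Along $\partial D^2$, the linear homotopy from $\om_z$ to $\om'_z$ stays in $\Ss_a$.
\end{proof}

\begin{cor}\label{cor:disc}
Suppose that $(M,\om)$ admits a nontrivial Hamiltonian circle action. Let $f_t$ be a path of diffeomorphisms whose endpoints are symplectomorphisms. Assume that the loop $f_t^*\om$ bounds a disc of symplectic forms $\om_z$, and that $a\cdot B>0$ for every embedded $\om_z$-symplectic sphere $B$ of square $-2$. Then $f_t$ is homotopic, with fixed endpoints, to a path of symplectomorphisms.
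\end{cor}

\begin{proof}
By Propositions~\ref{prop:tori} and~\ref{prop:disc}, the loop is contractible in $\Ss_a$. Moser's argument with parameters lifts the contraction to a homotopy of the path.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Centralizers of Hamiltonian tori}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem~\ref{thm:class}, by induction along the tower~\eqref{eq:tower}. We shall use the following standard fact twice.

\begin{lemma}\label{lem:standard}
Let $(X,\om)$ be a K\"ahler $T$-surface other than the one-point blow-up of $\CP^2$. Let $Y$ be a union of minimal exceptional curves, each connected component of which is either one sphere or two spheres meeting $\om$-orthogonally at one point. A symplectomorphism $\phi$ fixing the classes of these curves is symplectically isotopic to one which is the identity near $Y$.
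\end{lemma}

\begin{proof}
Join the complex structure $J$ to $\phi_*J$ through compatible almost complex structures. By Lemma~\ref{lem:facts}(3), automatic transversality and positivity of intersections, this gives an isotopy from $Y$ to $\phi(Y)$ through configurations of symplectic spheres with positive transverse crossings. The crossings can be made orthogonal throughout~\cite[Lemma~2.3]{Go}, and the isotopy then extends to a Hamiltonian isotopy. So we may assume that $\phi(Y)=Y$.

The symplectomorphism group of a sphere is connected, and so is the gauge group of its symplectic normal bundle. Both remain connected if a point, respectively the fibre over a point, is kept fixed. Hence $\phi$ can be made the identity on $Y$, then on $TX|_Y$, and finally near $Y$, by Moser's argument. See~\cite{LP,Ev} for details.
\end{proof}

\subsection{Equivariant maps away from the singular fibres}\label{sec:product}

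Suppose that $X$ has a ruling $\pi:X\to\Sigma$ and that $T$ is a circle acting trivially on $\Sigma$. Let $\Delta\subset\Sigma$ be a nonempty finite union of disjoint closed discs whose centres include all critical values of $\pi$. Put $\Sigma^\circ=\Sigma\setminus\operatorname{int}\Delta$ and $R=\pi^{-1}(\Sigma^\circ)$.

Since $\Sigma^\circ$ has nonempty boundary, there is an equivariant trivialization $R\cong\Sigma^\circ\times S^2$ in which the moment map depends only on the second factor. A \emph{model map} is a diffeomorphism of $R$ of the form
\[
f(x,y)=\big(h(x),\theta(x)\cdot y\big),
\]
where $h\in\Diff(\Sigma^\circ)$ and $\theta:\Sigma^\circ\to T$ are trivial near the boundary.

\begin{lemma}\label{lem:model}
Every model map $f$ is joined to an equivariant symplectomorphism by a path of equivariant diffeomorphisms $g_t$ of $R$, equal to the identity near $\partial R$, such that each $g_t^*\om$ is positive on the fibres of $\pi$.
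\end{lemma}

\begin{proof}
Put $\beta=f^*\om-\om$. As $f$ is equivariant and preserves the moment map, the generating vector field lies in the kernel of $\beta$. So $\beta$ vanishes on the fibres and $\beta\wedge\beta=0$. It follows that $(\om+t\beta)^2=(1-t)\om^2+tf^*\om^2>0$ for $t\in[0,1]$.

The group $H^2(R,\partial R;\R)$ is detected by integration over a fixed section, and $f$ preserves this section. Hence $\beta$ has an invariant primitive vanishing near $\partial R$. Moser's argument gives an equivariant isotopy $m_t$, stationary near $\partial R$, with $m_t^*(\om+t\beta)=\om$. Put $g_t=fm_1m_t^{-1}$. Then $g_1=f$ and $g_t^*\om=\om+t\beta$.
\end{proof}

We now fix a K\"ahler $T$-surface $(X,\om)$ and its tower~\eqref{eq:tower}. For a K\"ahler form $\om_i$ on $X_i$, let $\Gg(X_i,\om_i)$ be the group of those lifts of symplectomorphisms to $\wt X_i$ that commute with the deck transformations and act trivially on $\pi_2$. We use the same letter for an element of this group and for the symplectomorphism it covers.

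Suppose that $X_0$ has type (b) or (c). Its ruling induces a ruling $\pi$ of each $X_i$, and $\wt X_i$ is the pull-back of $X_i$ to the universal cover $\wt\Sigma$. Choose $\Delta$ as above for the top surface $X$. The region $R$ is then common to all the $X_i$. Call a K\"ahler form on $X_i$ \emph{admissible} if it is invariant, lies in the class $a_i$, and equals $\om$ on $R$. An equivariant symplectomorphism of $R$ which is the identity near $\partial R$ extends by the identity to every $X_i$. Let $\Zz$ be the group of such maps that have a lift equal to the identity over the whole preimage of $\Delta$ in $\wt\Sigma$.

This lift commutes with the deck transformations. It also acts trivially on $\pi_2(X_i)$, which is generated by the components of the fibres over the preimage of $\Delta$, together with a fixed section if $g=0$. So $\Zz\subset\Gg(X_i,\om_i)$ for every admissible $\om_i$.

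If $X_0$ has type (a), we put $\Zz=\{\id\}$ and call every invariant K\"ahler form in the class $a_i$ admissible.

\begin{prop}\label{prop:induction}
For every $i$ and every admissible form $\om_i$, each path component of $\Gg(X_i,\om_i)$ meets $\Zz$.
\end{prop}

\subsection{The terminal case}

We prove Proposition~\ref{prop:induction} for $i=0$. For type (a), the statement is that $\Symp_h$ is connected. This is known for all rational manifolds with $b_2\le5$, by~\cite{Gr,AM,LLW1}.

So assume that $X_0$ has type (b) or (c). To lighten notation, we write $(X,\om)$ for $(X_0,\om_0)$ in this subsection. Let $Y$ be the union of the singular fibres, and let $\phi\in\Gg(X,\om)$. At each node the circle acts with weights $1$ and $-1$, so the two branches are orthogonal. By Lemmas~\ref{lem:terminal} and~\ref{lem:standard}, we may assume that $\phi$ is the identity near $Y$. The lifts of the components of $Y$ have distinct classes in $\pi_2$. Hence the chosen lift of $\phi$ is the identity near the preimage of $Y$.

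Let $\Dd$ be the set of diffeomorphisms $f$ which are the identity near $Y$ and for which $f^*\om$ is positive on the smooth fibres of $\pi$. Paths in $\Dd$ are understood to be smooth and equal to the identity on a fixed neighbourhood of $Y$. We carry the chosen lift along every path.

\smallskip
\emph{Step 1: $\phi$ is joined in $\Dd$ to a map $\psi$ that permutes the fibres.} Choose compatible almost complex structures $J_t$ from $J$ to $\phi_*J$, all equal to $J$ near $Y$.

We claim that the singular fibres of $\pi$ are the only degenerations of $J_t$-spheres in class $F$. If $Y$ is empty, this holds because $\pi_2(X)=\Z F$. Otherwise, the smooth fibres of $\pi$ near $Y$ are $J_t$-holomorphic, so every component $C$ of a $J_t$-cycle in class $F$ has $C\cdot F=0$. If $C\not\subset Y$, then $C$ meets all components of $Y$ nonnegatively, and hence is orthogonal to all of them. Its class is therefore a multiple of $F$, and $C$ is the whole cycle. This proves the claim.

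It follows~\cite{MD1,We} that the $J_t$-spheres in class $F$ are the fibres of a smooth fibration of $X\setminus Y$. This fibration depends smoothly on $t$ and agrees with $\pi$ near $Y$. Choose an isotopy $f_t$, starting at the identity and stationary near $Y$, which takes the fibres of $\pi$ to the $J_t$-fibres. Then $\psi=f_1^{-1}\phi$ permutes the fibres of $\pi$, and $f_t\psi$ is a path in $\Dd$ from $\psi$ to $\phi$.

\smallskip
\emph{Step 2: $\phi$ is joined in $\Dd$ to an element $c\in\Zz$.} We deform $\psi$ through maps permuting the fibres. Let $h$ be the induced diffeomorphism of $\Sigma$ and $\tilde h$ its induced lift. The map $\tilde h$ commutes with the deck transformations, and it is the identity near all lifts of the critical values.

Conjugating by a radial isotopy, we make $h$ the identity near those discs of $\Delta$ that are centred at critical values. Next we treat the other discs one at a time. Let $p$ be the centre of such a disc, and let $\tilde p$ be a lift of $p$. Push $h(p)$ back to $p$ along a path which avoids the discs already treated and which lifts to a path from $\tilde h(\tilde p)$ to $\tilde p$. A further isotopy makes $h$ the identity near this disc. In the end, $\tilde h$ is the identity over a neighbourhood of $\Delta$. All these isotopies are stationary near the critical values, so they lift to $X$.

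Over each disc, $\psi$ is now a family of orientation preserving diffeomorphisms of $S^2$. If the centre is critical, this family is trivial near the centre. Since $\Diff^+(S^2)$ is connected, in both cases we can make $\psi$ the identity over a neighbourhood of the disc.

On $R$ we then have $\psi(x,y)=(h(x),\rho(x)y)$, where $\rho:\Sigma^\circ\to\Diff^+(S^2)$ is trivial near the boundary. By Smale's theorem, we can assume that $\rho$ takes values in $\SO(3)$. The induced map $\Sigma^\circ/\partial\Sigma^\circ\to\SO(3)/T=S^2$ has degree zero, because $H^2(\SO(3);\R)=0$. It is therefore null-homotopic, and $\rho$ can be deformed into $T$ relative to the boundary. Now $\psi$ is a model map, and Lemma~\ref{lem:model} joins it in $\Dd$ to an element $c\in\Zz$, with its preferred lift.

\smallskip
\emph{Step 3: the path can be made symplectic.} Let $g_t$ be the path in $\Dd$ from $\phi$ to $c$. The forms $\Omega_t=g_t^*\om$ make up a loop based at $\om$. They are positive on the fibres and equal to $\om$ near $Y$. Let $\tau$ be an area form on $\Sigma$ of total area $1$. Then $\Omega_t+\lambda\pi^*\tau$ is symplectic for all $\lambda\ge0$. For $\Lambda$ large, Thurston's argument shows that
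\[
(1-s)\Omega_t+s\,\om+\Lambda\pi^*\tau
\]
is symplectic for all $s,t\in[0,1]$. Hence the loop $\Omega_t$ bounds a disc of symplectic forms whose classes are $a+\lambda F$ with $\lambda\ge0$.

Let $B$ be a $(-2)$-sphere which is symplectic for one of these forms, so that $c_1(B)=0$. We must show that $a\cdot B>0$. Suppose not. Then $B\cdot F>0$, and $(a+\lambda'F)\cdot B=0$ for some $\lambda'\ge0$. In the irrational case this is absurd, since a sphere maps to $\Sigma$ with degree zero.

In the rational case, write $F=E+E'$ as in Lemma~\ref{lem:terminal}. The reflection $R_B$ preserves $\E$ and fixes $a+\lambda'F$. So $R_BE$ and $R_BE'$ are exceptional classes whose product with $a+\lambda'F$ is $\eps$. As $F$ is nonnegative on $\E$, both classes are minimal for $a$. Lemma~\ref{lem:terminal} gives $R_BF=F$, that is, $B\cdot F=0$, a contradiction.

By Corollary~\ref{cor:disc}, $\phi$ and $c$ lie in the same path component of $\Gg(X,\om)$.\qed

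\subsection{The inductive step}

Assume that Proposition~\ref{prop:induction} holds for $X'=X_{i-1}$. In this subsection we write $(X,\om)$ for $(X_i,\om_i)$. Let $C_1,\dots,C_r$ be the minimal exceptional curves, of area $\eps$, and let $b:X\to X'$ contract them to $p_1,\dots,p_r$.

Let $\phi\in\Gg(X,\om)$. By Lemma~\ref{lem:standard}, we may assume that $\phi$ is the identity on a neighbourhood $N$ of the $C_j$. We take $N$ disjoint from $R$, when $R$ is defined. As before, the lift of $\phi$ is the identity near the preimage of each $C_j$.

Lemma~\ref{lem:down} provides an admissible form $\om'$ on $X'$, equal to $\om$ outside $b(N)$. So $\phi$ descends to an element $\phi'\in\Gg(X',\om')$. By induction, there are $c\in\Zz$ and a path $\psi'_t$ in $\Gg(X',\om')$ from the identity to $c^{-1}\phi'$. We shall prove that $\psi=c^{-1}\phi$ is joined to the identity in $\Gg(X,\om)$.

Both ends of the lifted path $\psi'_t$ fix the lifts of the $p_j$. The loops $t\mapsto\psi'_t(p_j)$ are therefore contractible in $X'$. Since $\dim X'=4$, the loop of $r$-tuples is contractible in the configuration space of $X'$. We can thus deform the path, with fixed endpoints, so that it fixes every $p_j$. By Moser's argument and the retraction of $\mathrm{Sp}(4,\R)$ onto $\U(2)$, we can further arrange that it acts unitarily on small standard balls around the $p_j$, contained in $b(N)$; compare~\cite{LP}.

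Blow up $\om'$ inside these balls in the standard $\U(2)$-invariant way, with a small size $s_0<\eps$. This gives a K\"ahler form $\om_{s_0}$ on $X$, equal to $\om$ outside $N$. The path $\psi'_t$ lifts to a path $\psi_t$ of diffeomorphisms of $X$ which preserves $\om_{s_0}$ and goes from the identity to $\psi$.

Let $\om_s$, $s_0\le s\le\eps$, be the linear path from $\om_{s_0}$ to $\om$. It consists of K\"ahler forms in the classes
\[
\textstyle a(s)=a+(\eps-s)\sum_jC_j .
\]
Each $\om_s$ is preserved by $\psi$, because $\psi$ is the identity on $N$ and $\om_s=\om$ outside $N$. Hence the square $(s,t)\mapsto\psi_t^*\om_s$ shows that the loop $\psi_t^*\om$ bounds a disc of symplectic forms in the classes $a(s)$.

Let $B$ be a $(-2)$-sphere which is symplectic for one of these forms, and suppose that $a\cdot B\le0$. Then $s\mapsto a(s)\cdot B$ is not constant, and it vanishes at some $s'\in(s_0,\eps]$. We have $a(s')\cdot C_j=s'$, while $a(s')\cdot E\ge a\cdot E>\eps$ for every other $E\in\E$. Since $R_B$ preserves $\E$ and fixes $a(s')$, it permutes the classes $C_j$. Now $R_BC_j=C_j+(B\cdot C_j)B$. So either $B$ is orthogonal to all the $C_j$, or $B=C_j-C_{j'}$ for some $j\neq j'$. In both cases $a(s)\cdot B$ is constant, a contradiction.

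Corollary~\ref{cor:disc} now deforms $\psi_t$, with fixed endpoints, into a path of symplectomorphisms. Its lift ends at the chosen lift of $\psi$, since this is true on $X'$. This completes the proof of Proposition~\ref{prop:induction}.\qed

\subsection{Proof of Theorem~\ref{thm:class}}

Let $\phi\in\Symp_\pi(M,\om)$. By Proposition~\ref{prop:induction} with $i=l$, we can write $\phi=\psi c$, where $c$ commutes with $T$ and $\psi$ is symplectically isotopic to the identity. Represent the flux of such an isotopy by a $T$-invariant closed $1$-form. Let $u$ be the time-one map of the dual symplectic vector field; it commutes with $T$. Then $\psi u^{-1}$ is the endpoint of a symplectic isotopy of zero flux, so it is Hamiltonian~\cite[Chapter~10]{MS2}. The factorization $\phi=(\psi u^{-1})(uc)$ proves the first assertion. The second follows, since $\Ham\subset\Symp_\pi$.\qed

\begin{example}\label{ex:negative}
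Give $S^2\times S^2$ factors of areas $3/2$ and $1$, and rotate the second factor. Perform three equivariant blow-ups of size $0.49$ on each of the two fixed spheres. Then blow up each of the six new isolated fixed points with size $0.48$. Karshon's criterion~\cite{Ka} allows all these blow-ups. The middle level of the moment map contains six non-free orbits, so the circle is maximal. Here $c_1\cdot[\om]=5-5.82<0$. This manifold is thus outside the range of~\cite{LLW2}, but Theorem~\ref{thm:class} applies to it.\eoe
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjugacy classes of maximal tori}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorems~\ref{thm:split} and~\ref{thm:main}. Most of the remaining work concerns manifolds that are not simply connected.

\subsection{Circle actions on irrational surfaces}

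Let $M$ be an irrational K\"ahler $T$-surface with ruling $\pi:M\to\Sigma$. Then $T$ is a circle acting trivially on $\Sigma$, and it is maximal. The extrema of the moment map are two fixed sections. The surface is obtained from a minimal ruled surface by $k$ blow-ups at fixed points. Each singular fibre is therefore a chain of spheres joining the two sections. The multiplicity of a component in its fibre is the order of its generic stabilizer, and the two end components have multiplicity one. The action is semifree exactly when no node of a fibre is ever blown up.

Put $\Gamma=\pi_1(M)=\pi_1(\Sigma)$, an infinite torsion-free group. Choose disjoint exceptional spheres $E_1,\dots,E_k$ and lifts $\wt E_j\subset\wt M$. Then
\begin{equation}\label{eq:pi2}
\pi_2(M)=\Z F\oplus\bigoplus_{j=1}^k\Z[\Gamma]\,\wt E_j .
\end{equation}

\begin{lemma}\label{lem:separate}
If $T$ is semifree, the invariant complex structure can be chosen so that there are $k$ singular fibres, each with two components.
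\end{lemma}

\begin{proof}
All fibres are reduced chains. The component of a singular fibre that meets the lower section is then a $(-1)$-curve. Contracting such curves repeatedly, we see that $M$ is obtained from a minimal ruled surface by $k$ successive blow-ups at points of the lower section. Moving these points apart gives an equivariant deformation of the complex structure. Since $h^{2,0}=0$, the stability theorem of Kodaira and Spencer, followed by averaging, extends $\om$ to a family of invariant K\"ahler forms in the class $a$. We conclude by the equivariant version of Moser's argument.
\end{proof}

\begin{lemma}\label{lem:areas}
Suppose that $(M,\om)$ is irrational and admits a nontrivial Hamiltonian circle action. Then it admits one that is not semifree if and only if its exceptional classes have at least three different areas.
\end{lemma}

\begin{proof}
Suppose that $T$ is not semifree, and consider the first blow-up performed at a node. At that stage all fibres are reduced. Let $Z$ be the total transform of the part of the fibre below the node, and let $E$ be the total transform of the new exceptional curve. We have $Z\cdot F=0$, $Z^2=-1$ and $c_1(Z)=1$, so $Z\in\E$ by Lemma~\ref{lem:facts}(4). The classes $Z-E$ and $F-Z-E$ are effective and nonzero. Hence $\om(E)<\om(Z)<\om(F-E)$.

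Conversely, suppose that there are three different areas and that $T$ is semifree. Choose the complex structure as in Lemma~\ref{lem:separate}, and let $\delta_j$ be the smaller of the two areas in the $j$-th singular fibre. The $\delta_j$ are not all equal; say $\delta_2<\delta_1$. Blow down the sphere of area $\delta_2$ symplectically and equivariantly. The node of the first fibre lies on no isotropy sphere, and it is joined to the two extrema by invariant spheres of area at least $\delta_1$. By Karshon's criterion~\cite{Ka}, recalled in~\cite[\S3.3]{Pi}, we can blow up this node equivariantly with size $\delta_2$. The new exceptional sphere has stabilizer $\Z_2$. By the uniqueness of symplectic blow-ups~\cite{MD2}, the resulting manifold is symplectomorphic to $(M,\om)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

\emph{Part \textup{(1)}.} The group $\Symp/\Symp_h$ is finite by Lemma~\ref{lem:facts}(2). Let $C_T$ be the centralizer of $T$ in $\Symp$. It is enough to prove that
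\begin{equation}\label{eq:inclusion}
\Symp_h\subset\Ham\cdot\, C_T .
\end{equation}
Indeed, the Hamiltonian classes in question correspond to the cosets of the subgroup $\Ham\cdot\,N_T$ in $\Symp$, and~\eqref{eq:inclusion} shows that this subgroup is $\Symp_h\cdot\,N_T$. If $M$ is simply connected, \eqref{eq:inclusion} is Theorem~\ref{thm:class}.

Now let $M$ be irrational and $T$ semifree. Choose the complex structure as in Lemma~\ref{lem:separate}. Take $E_j$ to be a component of the $j$-th singular fibre, so that $\wt E_j$ lies over a point $\tilde p_j\in\wt\Sigma$.

Let $\phi\in\Symp_h$ and choose a lift $\tilde\phi$. It induces an automorphism $\alpha$ of $\Gamma$, which is orientation preserving because $\phi$ fixes the class $F$. In~\eqref{eq:pi2}, the class $F$ generates the $\Gamma$-invariant elements and has positive area, so $\tilde\phi$ fixes it. Homologous exceptional spheres are isotopic~\cite{MD1}. Hence $\tilde\phi_*\wt E_j=\gamma_j\wt E_j$ for some $\gamma_j\in\Gamma$.

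By the Dehn--Nielsen--Baer theorem, there is an orientation preserving diffeomorphism $h$ of $\Sigma$ with a lift $\tilde h$ inducing $\alpha$. Let $\Delta$ be as in \S\ref{sec:product}. By pushing points, we can arrange that $h$ is the identity near $\Delta$ and that $\tilde h(\tilde p_j)=\gamma_j\tilde p_j$. Lemma~\ref{lem:model} deforms the model map $h\times\id$ into an element $c\in C_T$. This element has a lift which acts on $\Gamma$ and on $\pi_2(M)$ in the same way as $\tilde\phi$. Thus $\phi c^{-1}\in\Symp_\pi$, and~\eqref{eq:inclusion} follows from Theorem~\ref{thm:class}.

\smallskip
\emph{Part \textup{(2)}.} Here $M$ is irrational and $T$ is not semifree. The action lifts to $\wt M$, where each of the two fixed sections has connected preimage. A path from one of these preimages to an isolated fixed point of $\wt M$ sweeps out a sphere under the action. Since $\wt M$ is simply connected, the class of this sphere depends, up to sign, only on the section and on the fixed point. Let $\Ww(T)\subset\pi_2(M)$ be the set of all these classes, with both signs. It is a finite union of $\Gamma$-orbits, and $\Ww(\phi T\phi^{-1})=\tilde\phi_*\Ww(T)$ for every $\phi\in\Symp$. In particular, $\Ww(T)$ depends only on the Hamiltonian conjugacy class of $T$.

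In a non-reduced fibre, let $C$ be the lowest component of multiplicity $m\ge2$, and let $Z$ be the sum of the components below $C$. These have multiplicity one, so a lift $\wt Z$ of $Z$ belongs to $\Ww(T)$. We have $Z\cdot F=0$, $Z\cdot C=1$ and $Z^2=-m$. Write $Z=nF+\sum x_jE_j$. The $x_j$ have no common factor, because $Z\cdot C=1$ and $F\cdot C=0$. Also $\sum x_j^2=m\ge2$. So at least two of them are nonzero, say $x_1$ and $x_2$. In the decomposition~\eqref{eq:pi2}, it follows that
\[
\textstyle\wt Z=nF+\sum z_j\wt E_j\quad\text{with }z_1\ne0\text{ and }z_2\neq0\text{ in }\Z[\Gamma].
\]

For each $\gamma\in\Gamma$, we construct a symplectomorphism $f_\gamma$ with a $\Gamma$-equivariant lift which sends $\wt E_1$ to $\gamma\wt E_1$ and fixes $F,\wt E_2,\dots,\wt E_k$. Blow down the spheres $E_j$ and shrink the resulting balls. This deforms $\om$ to a form $\om'$ with very small blow-ups. In the minimal model, a Hamiltonian isotopy pushes the first small ball around the loop $\gamma$, keeps the other balls fixed, and ends with a map equal to the identity near all of them. Its time-one map lifts to a symplectomorphism $f$ of $(M,\om')$ with the required action. The forms $f^*\om$ and $\om$ are cohomologous and deformation equivalent, hence isotopic by~\cite{MD2}. By Moser's theorem, $f$ is smoothly isotopic to a symplectomorphism $f_\gamma$ of $(M,\om)$.

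The set $\Ww(f_\gamma Tf_\gamma^{-1})$ contains the class
\[
\textstyle\wt Z_\gamma=nF+z_1\gamma\wt E_1+\sum_{j\ge2}z_j\wt E_j .
\]
These classes lie in pairwise distinct $\Gamma$-orbits. Indeed, if $\delta\wt Z_\gamma=\wt Z_{\gamma'}$, then $\delta z_2=z_2$. Since $z_2$ has finite nonempty support and $\Gamma$ is torsion-free, $\delta=1$. Then $z_1\gamma=z_1\gamma'$, and $\gamma=\gamma'$ for the same reason. Each set $\Ww(f_\gamma Tf_\gamma^{-1})$ contains only finitely many orbits. So infinitely many different sets occur, and the circles $f_\gamma Tf_\gamma^{-1}$ represent infinitely many Hamiltonian conjugacy classes.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $(M,\om)$ has no nontrivial Hamiltonian circle action, the trivial group is the only maximal torus. Otherwise, by~\cite[Theorem~1.1]{Pi}, the maximal tori fall into finitely many symplectic conjugacy classes. If $M$ is simply connected, each of these contains finitely many Hamiltonian classes, by Theorem~\ref{thm:split}(1).

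If $M$ is not simply connected, it is irrational and all its Hamiltonian circles are maximal. By Theorem~\ref{thm:split}, the number of Hamiltonian classes is finite exactly when all these circles are semifree. By Lemma~\ref{lem:areas}, this happens exactly when the exceptional spheres have at most two different areas.\qed

\end{document}
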